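\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cyc}{\mathcal{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Stallings--Swan theorem for Banach coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compactly generated unimodular locally compact group has vanishing second cohomology for all isometric representations on Banach spaces exactly when it is quasi-isometric to a tree. For a finitely presented group $\Gamma$, the representations $\ell^p(\Gamma)$ with $1\le p\le\infty$ already detect whether $\Gamma$ is virtually free.
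\end{abstract}

\maketitle

{\em Mathematics Subject Classification (2020):} 20J06, 20F65, 22D05, 22D12

\tableofcontents

\section{Introduction.}

\subsection{Main result.}

Let $G$ be a compactly generated locally compact group. A \emph{Banach $G$-module} will mean a real Banach space with a strongly continuous action of $G$ by linear isometries. We consider the problem of finding all $G$ whose continuous cohomology satisfies
\begin{equation}\label{van}
H^2(G;V)=0\quad\text{for every Banach $G$-module }V.
\end{equation}
We solve it for unimodular groups.

\begin{theorem}\label{A}
For a compactly generated unimodular group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ satisfies (\ref{van}).
\item $G$ is quasi-isometric to a tree.
\item $G$ has a continuous, proper, cocompact isometric action on a locally finite simplicial tree or on the real line.
\end{enumerate}
In particular, a finitely generated discrete group satisfies (\ref{van}) if and only if it is virtually free.
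\end{theorem}

For finitely presented groups the regular representations are enough.

\begin{theorem}\label{B}
A finitely presented group $\Gamma$ is virtually free if and only if $H^2(\Gamma;\ell^p(\Gamma))=0$ for every $p\in[1,\infty]$.
\end{theorem}

One can often say where the vanishing fails. Let $\overline H{}^1$ denote reduced cohomology, and put
$$p_c(\Gamma)=\inf\{p\in[1,\infty):\overline H{}^1(\Gamma;\ell^p(\Gamma))\ne0\}.$$

\begin{theorem}\label{C}
If $\Gamma$ is finitely presented and one-ended, and $p=p_c(\Gamma)$ is finite, then $H^2(\Gamma;\ell^{p}(\Gamma))\neq0$.
\end{theorem}

\subsection{Remarks on the result.}

Stallings \cite{St} and Swan \cite{Sw} proved that groups of cohomological dimension one are free. Dunwoody \cite{Du1} proved that a group has rational cohomological dimension at most one exactly when it acts on a tree with finite stabilizers. There are versions for totally disconnected groups by Castellano, Marchionna and Weigel \cite{CMW}, and for metric spaces by Margolis \cite{Mar}, who characterizes quasi-trees by their coarse cohomological dimension. These results concern algebraic coefficients and finitely supported chains. Condition (\ref{van}) only provides summable chains. It also does not obviously pass to subgroups, because a module coinduced from a subgroup of infinite index is not a Banach module.

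Vanishing of $H^2$ on a class of Banach modules is the input of the stability theorems of De Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT} and of Lubotzky and Oppenheim \cite{LO}. It is also part of the higher property (T) of Bader and Sauer \cite{BS}. These papers provide many groups, far from virtually free, for which vanishing holds on Hilbert spaces or on suitable Schatten classes. It is natural to ask whether some such group works for all Banach spaces at once, and Theorem \ref{A} says that none does. We know neither a place where this question is stated as a conjecture nor an earlier answer to it, even for discrete groups.

The closest earlier restriction that we know comes from $\ell^\infty$-cohomology, whose vanishing in degree two characterizes hyperbolicity among finitely presented groups; see Gersten \cite{Ge} and Mineyev \cite{Mi}. Theorem \ref{B} passes from hyperbolic to virtually free by adding the finite exponents. The exponent $p_c$ of a hyperbolic group is studied in \cite{BP,BK}. For cocompact lattices in real hyperbolic $n$-space, $n\ge3$, one has $p_c=n-1$, and the conclusion of Theorem \ref{C} is contained in the computations of Pansu \cite{Pa}. Our proof uses no homogeneous structure.

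Theorem \ref{A} is false without unimodularity, and neither endpoint can be omitted from Theorem \ref{B}; see Section \ref{examples}. We do not classify the non-unimodular groups satisfying (\ref{van}).

\subsection{Idea of the proof.}

In Section \ref{flows} we apply (\ref{van}) to the module of integrable $1$-cycles on $G$. This gives, equivariantly, an integrable flow from a bump function at $a$ to a bump function at $b$, which can be computed along any path from $a$ to $b$. Computing it along a geodesic shows that most of its mass lies near the geodesic. Computing it along a detour shows that little of its mass lies there. The second estimate must not depend on the length of the detour. We obtain it by exchanging the two variables of an invariant kernel, which is the mass transport principle \cite{BLPS} and is the only use of unimodularity. In Section \ref{bottle} we conclude that long detours do not exist, and apply Manning's criterion.

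For Theorem \ref{B} the primitives given at different exponents need not be related, so this argument is not available. In Section \ref{exponent} we conjugate the coboundary by exponential weights, as in Combes and Thomas \cite{CT}. Vanishing of $H^{k+1}$ lets every $k$-cocycle deform analytically with the weight. It follows that $\ell^p$-cocycles cannot appear suddenly as $p$ increases. This is in the spirit of \v Sne\u\i berg's stability theorem \cite{Sn}, and the choice of weights follows Rubio de Francia \cite{RdF}. In Section \ref{fp} we compare the two endpoints: $\ell^1$-cocycles only see the ends of the group, while $\ell^\infty$-cocycles see every geodesic.

\section{Preliminaries.}

Fix a compact symmetric neighborhood $S$ of the identity $e$ which generates $G$. The \emph{Cayley graph} has vertex set $G$, with distinct $x,y$ adjacent when $x^{-1}y\in S$. Write $\dist$ for its metric and $|x|=\dist(e,x)$. The ball of integer radius $r$ about $x$ is the compact set $xS^r$. Let $\mu$ be a left Haar measure, and write $\dif x$ for $\dif\mu(x)$. Functions are translated by $(g\varphi)(x)=\varphi(g^{-1}x)$.

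We use the following three theorems.

\begin{theorem}[{\cite[Theorem 4.6]{Man}}]\label{manning}
A geodesic metric space is quasi-isometric to a simplicial tree if there is a constant $\Delta$ such that any two points have a midpoint within distance $\Delta$ of every path joining them.
\end{theorem}

\begin{theorem}[\cite{Co}]\label{cornulier}
A compactly generated locally compact group is quasi-isometric to a tree if and only if it has a continuous, proper, cocompact isometric action on a locally finite simplicial tree or on the real line.
\end{theorem}

\begin{theorem}[{van Est; see \cite[Chapter IX]{BW}, \cite{Gu}}]\label{vanest}
Let $H$ be a Lie group with finitely many components, $K$ a maximal compact subgroup, and $V$ a Banach $H$-module with space of smooth vectors $V^\infty$. Then $H^*(H;V)\cong H^*(\mathfrak h,K;V^\infty)$. In particular $H^n(H;V)=0$ for $n>\dim H/K$.
\end{theorem}

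The next statement is the standard half of Theorem \ref{A}.

\begin{proposition}\label{easy}
A group with an action as in Theorem \ref{cornulier} satisfies (\ref{van}).
\end{proposition}

\begin{proof}
A continuous $2$-cocycle defines an extension $V\to\widetilde G\to G$, and it is a coboundary when this extension has a continuous homomorphic section. By averaging, every compact subgroup of $G$ has a continuous lift to $\widetilde G$, and any two lifts are conjugate under $V$.

Suppose that $G$ acts on a tree. After subdividing, $G$ is the fundamental group of a finite graph of compact open subgroups \cite{Se}. Lift the vertex groups successively along a maximal subtree, conjugating so that the lifts agree on the edge groups. Lift each remaining stable letter, and adjust it by an element of $V$ so that its defining relations hold. This gives a homomorphic section. It is continuous on an open subgroup, hence continuous.

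Suppose that $G$ acts on the line, with compact kernel $K_0$. If $G/K_0$ is discrete, the action preserves a simplicial structure and the first case applies. Otherwise $G/K_0$ is $\R$ or $\R\rtimes\Z/2\Z$. Since $K_0$ is compact, $H^2(G;V)=H^2(G/K_0;V^{K_0})$, and this vanishes by Theorem \ref{vanest}.
\end{proof}

\section{A cocycle of integrable flows.}\label{flows}

\subsection{The module of cycles.}

Put $E=\{(x,y)\in G\times G:x^{-1}y\in S^3\}$ and $W=L^1(E)$, for the product measure. The diagonal left action makes $W$ a Banach $G$-module. Define a bounded equivariant map $\partial:W\to L^1(G)$ by
$$(\partial\xi)(y)=\int\xi(x,y)\dif x-\int\xi(y,x)\dif x.$$
For every bounded Borel function $\rho$ which is $1$-Lipschitz for $\dist$,
\begin{equation}\label{stokes}
\Big|\int\rho\,\partial\xi\Big|=\Big|\iint\xi(x,y)\big(\rho(y)-\rho(x)\big)\dif x\dif y\Big|\le3\|\xi\|.
\end{equation}

\begin{definition}
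The \emph{module of cycles} is the closed submodule $\cyc=\Ker\partial$ of $W$.
\end{definition}

Fix a continuous function $\varphi\ge0$ supported in $S$ with $\int\varphi=1$.

\begin{proposition}\label{cocycle}
If $H^2(G;\cyc)=0$, there is a continuous map $\beta:G\to W$ such that
$$\beta(gh)=\beta(g)+g\beta(h),\qquad\partial\beta(g)=g\varphi-\varphi.$$
\end{proposition}

\begin{proof}
For $s\in S$ the function $\xi_s(x,y)=\varphi(x)\varphi(s^{-1}y)$ belongs to $W$, and $\partial\xi_s=s\varphi-\varphi$. Summing translates of these functions along a word for $g$ shows that $g\varphi-\varphi\in\partial W$. Let $\beta_0(g)\in W/\cyc$ be the unique class with this boundary. Uniqueness makes $\beta_0$ a cocycle. Since $\xi_e\in\cyc$, we have $\|\beta_0(s)\|\le\|\xi_s-\xi_e\|=\|s\varphi-\varphi\|_1$. So $\beta_0$ is continuous at $e$, and therefore everywhere.

The quotient map $W\to W/\cyc$ has a continuous section by the Bartle--Graves theorem \cite{BG}. Thus $\beta_0$ has a continuous lift $\beta_1:G\to W$. The coboundary of $\beta_1$ is a continuous $2$-cocycle with values in $\cyc$. By hypothesis it is the coboundary of a continuous $\eta:G\to\cyc$. Take $\beta=\beta_1-\eta$.
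\end{proof}

\subsection{Estimates along paths.}

Fix such a cocycle $\beta$, and smooth it by the Bochner integral
$$\bar\beta(z)=\int\beta(w)\varphi(z^{-1}w)\dif w.$$

\begin{lemma}\label{lower}
For all $a,b\in G$ we have $\|\bar\beta(b)-\bar\beta(a)\|\ge(\dist(a,b)-4)/3$.
\end{lemma}

\begin{proof}
The boundary of $\bar\beta(b)-\bar\beta(a)$ is a probability density supported in $bS^2$ minus one supported in $aS^2$. Apply (\ref{stokes}) with $\rho=\min\{\dist(a,\cdot),\dist(a,b)\}$.
\end{proof}

For $\xi\in W$ and a Borel set $A\subset G$, write
$$(N\xi)(x)=\int|\xi(x,y)|\dif y,\qquad\|\xi\|_A=\int_AN\xi.$$
The map $N:W\to L^1(G)$ is continuous and equivariant, and $\|\cdot\|_A$ is a seminorm. Define
$$m=\int_{S^3}N\beta(s)\,\dif s\in L^1(G),\qquad\varepsilon(r)=\int_{|y|\ge r}m(y)\dif y.$$
Then $m\ge0$, and $\varepsilon(r)\to0$ as $r\to\infty$.

\begin{proposition}\label{path}
Assume that $G$ is unimodular. There is a constant $C$ with the following property. Let $a=z_0,\dots,z_n=b$ be an edge path, let $P=\bigcup_iz_iS$, and let $A$ be a Borel set at distance at least $r$ from $P$. Then
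$$\|\bar\beta(b)-\bar\beta(a)\|_A\le C\min\{\mu(P),\mu(A)\}\,\varepsilon(r).$$
\end{proposition}

\begin{proof}
Replace the path by a shortest one among those using only its vertices. This shrinks $P$, and afterwards $\dist(z_i,z_j)\ge2$ whenever $|i-j|\ge2$. Choose an open neighborhood $U$ of $e$ with $U^{-1}U\subset S$, and cover $S$ by $M$ left translates of $U$. Any left translate of $U$ contains at most two of the $z_i$. Hence each $w\in G$ lies in at most $2M$ of the sets $z_iS$.

We have
$$\bar\beta(z_{i+1})-\bar\beta(z_i)=\iint\big(\beta(w')-\beta(w)\big)\varphi(z_i^{-1}w)\varphi(z_{i+1}^{-1}w')\,\dif w'\dif w.$$
On the support of the integrand $w'=ws$ with $s\in S^3$, and $\beta(w')-\beta(w)=w\beta(s)$. Therefore
$$\|\bar\beta(z_{i+1})-\bar\beta(z_i)\|_A\le\|\varphi\|_\infty^2\int_{z_iS}\int_Am(w^{-1}x)\,\dif x\dif w.$$
Summing over $i$, with $C=2M\|\varphi\|_\infty^2$, gives
\begin{equation}\label{kernel}
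\|\bar\beta(b)-\bar\beta(a)\|_A\le C\int_P\int_Am(w^{-1}x)\,\dif x\dif w.
\end{equation}
Here $|w^{-1}x|\ge r$ throughout. Integrating first in $x$ bounds the double integral by $\mu(P)\varepsilon(r)$. Since $G$ is unimodular, $w\mapsto w^{-1}x$ also preserves Haar measure. Integrating first in $w$ therefore bounds it by $\mu(A)\varepsilon(r)$.
\end{proof}

\section{Reduction to the bottleneck property.}\label{bottle}

\begin{proposition}\label{detour}
Let $G$ be unimodular with $H^2(G;\cyc)=0$. There is an integer $L$ with the following property. If $\gamma$ is a geodesic of length $2L$ with endpoints $a,b$ and middle vertex $o$, then every edge path from $a$ to $b$ has a vertex at distance less than $L$ from $o$.
\end{proposition}

\begin{proof}
Choose positive integers $r$ and then $R$ such that
$$C\mu(S)\varepsilon(r)\le\tfrac1{12},\qquad C\mu(S^r)\varepsilon(R-1)\le\tfrac1{12}.$$
Let $L\ge R+r$, and suppose that some edge path $\gamma'$ from $a$ to $b$ has all its vertices at distance at least $L$ from $o$. Put $\zeta=\bar\beta(b)-\bar\beta(a)$, and divide $G$ into three sets:
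\begin{align*}
A_0&=\{x:\dist(x,\gamma)>r\},\\
A_1&=\{x:\dist(x,\gamma)\le r,\ \dist(x,o)\le L-R\},\\
A_2&=\{x:\dist(x,\gamma)\le r,\ \dist(x,o)>L-R\}.
\end{align*}
We apply Proposition \ref{path} to each of them.

For $A_0$ use the path $\gamma$. Its set $P$ has measure at most $(2L+1)\mu(S)$ and lies at distance at least $r$ from $A_0$. Hence $\|\zeta\|_{A_0}\le(2L+1)/12$.

For $A_1$ use the path $\gamma'$. Its set $P$ lies at distance at least $R-1$ from $A_1$, and $\mu(A_1)\le(2L+1)\mu(S^r)$. Hence $\|\zeta\|_{A_1}\le(2L+1)/12$.

Each point of $A_2$ is within $r$ of a vertex $v$ of $\gamma$ with $\dist(v,o)>L-R-r$, and there are at most $2(R+r)$ such vertices. Using either path, we get $\|\zeta\|_{A_2}\le2C(R+r)\mu(S^r)\varepsilon(0)$.

Adding the three estimates and using Lemma \ref{lower},
$$\frac{2L-4}3\le\frac{2L+1}6+2C(R+r)\mu(S^r)\varepsilon(0).$$
The last term does not depend on $L$, so the inequality fails for large $L$.
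\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In view of Theorem \ref{cornulier} and Proposition \ref{easy}, it remains to prove that (1) implies (2). Take $L$ from Proposition \ref{detour}. Let $v_0,\dots,v_n$ be a geodesic and let $j=\lfloor n/2\rfloor$. We claim that every edge path from $v_0$ to $v_n$ passes within $L$ of $v_j$.

This is clear if $n<2L$. Otherwise, take a path which violates the claim. Prefix it with $v_{j-L},\dots,v_0$ and follow it by $v_n,\dots,v_{j+L}$. The resulting path contradicts Proposition \ref{detour}.

Passing from vertices and edge paths to arbitrary points and paths of the Cayley graph changes $L$ by a bounded amount. So Theorem \ref{manning} applies. Finally, a finitely generated group satisfies (3) exactly when it is virtually free, by Bass--Serre theory \cite{Se}.
\end{proof}

\section{Changing the exponent.}\label{exponent}

\subsection{Deformation of cocycles.}

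The arguments of this section work in every degree $k\ge1$. Let $\Gamma$ act freely and cocompactly on a $k$-connected CW-complex $X$ of dimension $k+1$. Let $C^j$ be the space of all real cellular $j$-cochains, $C^j_p$ the subspace of $\ell^p$-cochains, and $Z_p=\Ker(d:C^k_p\to C^{k+1}_p)$. Note that $Z_q\subset Z_p$ contractively for $q\le p$.

The cellular chain complex of $X$ is the beginning of a free resolution. Consequently
$$H^{k+1}(\Gamma;\ell^p(\Gamma))=(C^{k+1}_p\cap dC^k)/dC^k_p.$$
The numerator consists of the $\ell^p$-cochains which vanish on all finite cycles, so it is closed. If the quotient is zero, the open mapping theorem gives a constant $c=c(p)$ such that
\begin{equation}\label{solve}
\text{each }\omega\in C^{k+1}_p\cap dC^k\text{ equals }d\alpha\text{ for some }\alpha\text{ with }\|\alpha\|_p\le c\|\omega\|_p.
\end{equation}

Choose a representative of each orbit of cells. If $\sigma$ is the translate of a representative by $g$, set $o(\sigma)=g$. Functions on $\Gamma$ are regarded as functions on cells through $o$. Fix a word metric on $\Gamma$. There are constants $l,B$ such that $\dist(o(\sigma),o(\tau))\le l$ whenever the incidence number $[\sigma:\tau]$ is nonzero, and such that the absolute row and column sums of the matrix $([\sigma:\tau])$ are at most $B$. Fix $\kappa$ with $\sum_ge^{-\kappa|g|}<\infty$.

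\begin{definition}
A function $\psi:\Gamma\to[0,\infty)$ is \emph{admissible} if it is $\kappa$-Lipschitz.
\end{definition}

For admissible $\psi$ and real $z$, consider
$$D_z=e^{-z\psi}\,d\,e^{z\psi}=\sum_{j\ge0}z^jd_j:C^k_p\to C^{k+1}_p,\qquad d_0=d.$$
The operator $d_j$ has entries $[\sigma:\tau](\psi(\tau)-\psi(\sigma))^j/j!$. By the Schur test,
\begin{equation}\label{schur}
\|d_j\|\le B(\kappa l)^j/j!\qquad(1\le p\le\infty).
\end{equation}

\begin{lemma}\label{deform}
Let $1\le p\le\infty$ and $H^{k+1}(\Gamma;\ell^p(\Gamma))=0$. There is $\Lambda\ge1$ with the following property. For every admissible $\psi$ and every $\eta\in Z_p$ there are $\eta_n\in C^k_p$, with $\eta_0=\eta$ and $\|\eta_n\|_p\le\Lambda^n\|\eta\|_p$, such that $\eta(z)=\sum_nz^n\eta_n$ satisfies
$$d\big(e^{z\psi}\eta(z)\big)=0,\qquad\|\eta(z)-\eta\|_p\le2\Lambda|z|\,\|\eta\|_p\qquad\text{for }|z|\le\tfrac1{2\Lambda}.$$
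\end{lemma}

\begin{proof}
Choose $\Lambda\ge1$ with $cB(e^{\kappa l/\Lambda}-1)\le1$. The equation $D_z\eta(z)=0$ says that
$$d\eta_n=\omega_n,\qquad\text{where}\quad\omega_n=-\sum_{j=1}^nd_j\eta_{n-j}.$$
Suppose that $\eta_0,\dots,\eta_{n-1}$ have been found, and put $Q(z)=\sum_{i<n}z^i\eta_i$. On each cell,
$$d\big(e^{z\psi}Q(z)\big)=e^{z\psi}D_zQ(z)=-z^n\omega_n+O(z^{n+1}).$$
So $-\omega_n$ is the coboundary of the coefficient of $z^n$ in $e^{z\psi}Q(z)$. That coefficient need not be in $C_p^k$, but it shows that $\omega_n\in C_p^{k+1}\cap dC^k$. By (\ref{solve}) and (\ref{schur}), $\omega_n$ has a primitive $\eta_n$ with
$$\|\eta_n\|_p\le cB\sum_{j=1}^n\frac{(\kappa l)^j}{j!}\Lambda^{n-j}\|\eta\|_p\le\Lambda^n\|\eta\|_p.$$
The last assertion follows by summing a geometric series.
\end{proof}

\subsection{Density of cocycles.}

\begin{proposition}\label{dense}
Let $1\le p<\infty$ and $H^{k+1}(\Gamma;\ell^p(\Gamma))=0$.
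\begin{enumerate}
\item If $p>1$, then $\bigcup_{1\le q<p}Z_q$ is dense in $Z_p$.
\item For all $r>p$ sufficiently close to $p$, the space $Z_p$ is dense in $Z_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\psi=\kappa|\cdot|$, so that $w=e^{-\psi}$ is summable. Let $\eta\in Z_p$ and let $t>0$ be small. By Lemma \ref{deform} and H\"older's inequality, $w^t\eta(-t)\in Z_q$ with $1/q=1/p+t$. Moreover
$$\|w^t\eta(-t)-\eta\|_p\le\|\eta(-t)-\eta\|_p+\|(w^t-1)\eta\|_p\longrightarrow0\qquad(t\to0).$$

(2) Put $\theta=r/p-1$ and $\delta=cB(e^{\kappa l\theta}-1)$. Take $r$ so close to $p$ that
\begin{equation}\label{small}
\delta+2\Lambda\theta(1+\delta)\le\tfrac12.
\end{equation}
In particular $\theta<1/(2\Lambda)$. Denote conjugate exponents by primes. Let $\lambda\in C^k_{r'}$ annihilate $Z_p$, and let $0\neq\xi\in Z_r$. By the Hahn--Banach theorem it suffices to prove that $\langle\lambda,\xi\rangle=0$.

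\emph{Choice of the weight.} Let $v(g)$ be the maximum of $|\xi(\tau)|$ and $|\lambda(\tau)|^{1/(r-1)}$ over the $k$-cells $\tau$ with $o(\tau)=g$. Then $v\in\ell^r(\Gamma)$. Put
$$w(g)=\sum_he^{-\kappa\dist(g,h)}v(h).$$
This function is positive, belongs to $\ell^r(\Gamma)$, dominates $v$, and has $\kappa$-Lipschitz logarithm. Rescaling $\xi$ and $\lambda$, we may assume that $w\le1$. Then $\psi=-\log w$ is admissible. Define
$$\zeta=w^\theta\xi,\qquad\nu=w^{-\theta}\lambda.$$
We have $|\zeta|\le w^{r/p}$ and $|\nu|\le w^{r-r/p}$, so $\zeta\in C_p^k$ and $\nu\in C^k_{p'}$. Also $D_\theta\zeta=0$ and $\langle\nu,\zeta\rangle=\langle\lambda,\xi\rangle$. We shall prove that $\nu$ annihilates the kernel of $D_\theta$ in $C^k_p$.

\emph{Analytic continuation.} For $\eta\in Z_p$ consider
$$F(z)=\sum_{n\ge0}\sum_\tau z^n\,w(\tau)^{\theta-z}\,\nu(\tau)\,\eta_n(\tau).$$
Since $w\le1$ and $\sum_\tau|\nu(\tau)\eta_n(\tau)|\le\Lambda^n\|\nu\|_{p'}\|\eta\|_p$, the series converges absolutely and uniformly on the set of complex $z$ with $|z|\le1/(2\Lambda)$ and $\operatorname{Re}z\le\theta$. So $F$ is continuous on this set and holomorphic in its interior. For real $z\le0$ we have $F(z)=\langle\lambda,w^{-z}\eta(z)\rangle=0$, because $w^{-z}\eta(z)\in Z_p$. Hence $F$ vanishes identically, and
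\begin{equation}\label{annih}
\langle\nu,\eta(\theta)\rangle=F(\theta)=0.
\end{equation}

\emph{Approximation.} Let $\zeta'\in C^k_p$ satisfy $D_\theta\zeta'=0$. By (\ref{schur}),
$$\|d\zeta'\|_p=\|(D_\theta-d)\zeta'\|_p\le B(e^{\kappa l\theta}-1)\|\zeta'\|_p.$$
By (\ref{solve}) there is $\eta\in Z_p$ with $\|\zeta'-\eta\|_p\le\delta\|\zeta'\|_p$. Then $\eta(\theta)\in\Ker D_\theta$, and (\ref{small}) gives $\|\zeta'-\eta(\theta)\|_p\le\frac12\|\zeta'\|_p$. By (\ref{annih}), the norm of $\nu$ as a functional on $\Ker D_\theta$ is at most half of itself. So this functional is zero.
\end{proof}

\begin{theorem}\label{interval}
Let $1\le a\le b<\infty$. If $H^{k+1}(\Gamma;\ell^p(\Gamma))=0$ for every $p\in[a,b]$, then $Z_a$ is dense in $Z_b$. Consequently $\overline H{}^k(\Gamma;\ell^a(\Gamma))\to\overline H{}^k(\Gamma;\ell^b(\Gamma))$ has dense image.
\end{theorem}

\begin{proof}
Let $p^*$ be the supremum of those $p\in[a,b]$ for which $Z_a$ is dense in $Z_q$ for all $q\in[a,p]$. Then $Z_a$ is dense in $Z_{p^*}$: this is trivial if $p^*=a$, and follows from Proposition \ref{dense} (1) otherwise. By Proposition \ref{dense} (2), $p^*=b$.
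\end{proof}

\section{Finitely presented groups.}\label{fp}

\subsection{Groups with one end.}

Let $\Gamma$ be finitely presented and one-ended. We take $k=1$ and let $X$ be the Cayley $2$-complex, with the word metric of the presentation. Every element of $Z_p$ is $df$ for some function $f$ on $\Gamma$. For $p<\infty$, let $Y_p\subset Z_p$ be the closure of the coboundaries of finitely supported functions. Then $\overline H{}^1(\Gamma;\ell^p(\Gamma))=Z_p/Y_p$. The following consequence of the coarea formula is well known.

\begin{lemma}\label{coarea}
If $df\in Z_1$, then for almost every $s\in\R$ the set $\{f>s\}$ is finite or cofinite. Moreover $Z_1=Y_1$.
\end{lemma}

\begin{proof}
Let $\chi_s$ be the indicator function of $\{f>s\}$. Edge by edge,
$$df=\int d\chi_s\,\dif s,\qquad|df|=\int|d\chi_s|\,\dif s.$$
So $d\chi_s$ has finite support for almost every $s$. Since $\Gamma$ has one end, the first assertion follows, and $d\chi_s\in Y_1$ for these $s$. By Fubini's theorem, a bounded cochain annihilating $Y_1$ annihilates $df$.
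\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $H^2(\Gamma;\ell^p(\Gamma))=0$ for $p=p_c(\Gamma)$. If $p=1$, then $Z_p=Y_p$ by Lemma \ref{coarea}. If $p>1$, then $Z_q=Y_q\subset Y_p$ for all $q<p$, so $Z_p=Y_p$ by Proposition \ref{dense} (1). Proposition \ref{dense} (2) now gives $Z_r=Y_r$ for all $r>p$ close to $p$. This contradicts the definition of $p_c(\Gamma)$.
\end{proof}

\begin{proposition}\label{oneend}
If $\Gamma$ is finitely presented and one-ended, then $H^2(\Gamma;\ell^p(\Gamma))\ne0$ for some $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
Suppose that all these groups vanish. Choose a bi-infinite geodesic $\gamma:\Z\to\Gamma$, and let
$$\rho(x)=\inf_{n\in\Z}\big(n+\dist(x,\gamma(n))\big).$$
This function is $1$-Lipschitz and $\rho(\gamma(n))=n$. Apply Lemma \ref{deform} with $p=\infty$, $\psi=\kappa|\cdot|$ and $\eta=d\rho$, and put $t=1/(4\Lambda)$. Then $\|\eta(-t)-\eta\|_\infty\le\frac12$, and $e^{-t\psi}\eta(-t)=df$ for some function $f$. It follows that
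\begin{equation}\label{f}
|df|\le\tfrac32e^{-t\kappa|\cdot|},\qquad f(\gamma(n))<f(\gamma(n+1))\quad\text{for all }n\in\Z.
\end{equation}

If $\Gamma$ has subexponential growth, then $df\in Z_1$. For $f(\gamma(0))<s<f(\gamma(1))$, both $\{f>s\}$ and its complement are infinite. This contradicts Lemma \ref{coarea}.

Suppose that $\Gamma$ has exponential growth, and put $q=1/t$. By (\ref{f}), $df\in Z_q$. Theorem \ref{interval} and Lemma \ref{coarea} give $Z_q=Y_q$. So there are finitely supported functions $u_n$ with $du_n\to df$ in $\ell^q$.

If the balls of a group satisfy $|B_n|\ge\mathrm{const}\cdot n^D$ with $D>1$, then $\|u\|_{D/(D-1)}\le C_D\|du\|_1$ for all finitely supported $u$ \cite{CS}. Apply this with $D=2q$ to the function $|u|^{2q-1}$. H\"older's inequality gives
$$\|u\|_{2q}^{2q-1}\le C'\|u\|_{2q}^{2q-2}\|du\|_q,$$
that is, $\|u\|_{2q}\le C'\|du\|_q$. Thus $u_n$ converges in $\ell^{2q}(\Gamma)$ to a function which differs from $f$ by a constant. Hence $f$ has the same limit at the two ends of $\gamma$, contradicting (\ref{f}).
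\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{B}]
A virtually free group satisfies the vanishing condition by Proposition \ref{easy}. Suppose that $\Gamma$ is not virtually free. By Dunwoody's theorem \cite{Du2}, it is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups are finitely presented with at most one end. Some vertex group $\Gamma_0$ is infinite, and so has one end.

The edge groups have no cohomology in positive degrees with coefficients in real vector spaces. By the Mayer--Vietoris sequence, the restriction
$$H^2(\Gamma;\ell^p(\Gamma))\longrightarrow H^2(\Gamma_0;\ell^p(\Gamma))$$
is therefore onto. As a $\Gamma_0$-module, $\ell^p(\Gamma)$ has $\ell^p(\Gamma_0)$ as a direct summand. Proposition \ref{oneend} shows that the target is nonzero for some $p\in[1,\infty]$.
\end{proof}

\begin{corollary}
Let $\Gamma$ be finitely presented and one-ended.
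\begin{enumerate}
\item If $\Gamma$ is hyperbolic, then $H^2(\Gamma;\ell^p(\Gamma))\ne0$ for some $p\ge1$ not exceeding the Ahlfors regular conformal dimension of $\partial\Gamma$.
\item If the first $L^2$-Betti number of $\Gamma$ is positive, then $H^2(\Gamma;\ell^p(\Gamma))\ne0$ for some $p\in[1,2]$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\overline H{}^1(\Gamma;\ell^p(\Gamma))\ne0$ for all finite $p$ greater than the conformal dimension \cite{BP}. In the second case $\overline H{}^1(\Gamma;\ell^2(\Gamma))\ne0$. Apply Theorem \ref{C}.
\end{proof}

\begin{corollary}
Let $\Gamma$ be finitely presented. Let it act by conjugation on the Schatten classes $\mathcal S_p$ of $\ell^2(\Gamma)$, where $\mathcal S_\infty$ denotes all bounded operators. If $H^2(\Gamma;\mathcal S_p)=0$ for every $p\in[1,\infty]$, then $\Gamma$ is virtually free.
\end{corollary}

\begin{proof}
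Taking the diagonal of a matrix is an equivariant projection of $\mathcal S_p$ onto $\ell^p(\Gamma)$. Apply Theorem \ref{B}.
\end{proof}

\subsection{Sharpness of the hypotheses.}\label{examples}

\begin{example}
Let $G$ be the group of orientation preserving affine maps of the line. It is not unimodular, and it is quasi-isometric to the hyperbolic plane. Nevertheless it satisfies (\ref{van}).

Its Lie algebra has a basis $T,U$ with $[T,U]=U$. By Theorem \ref{vanest},
$$H^2(G;V)=V^\infty/\big((T-1)V^\infty+UV^\infty\big).$$
Let $v\in V^\infty$. The action is isometric and $Ue^{tT}=e^{-t}e^{tT}U$, so the vectors $e^{tT}v$ with $t\ge0$ are bounded in $V^\infty$. Hence $u=\int_0^\infty e^{-t}e^{tT}v\,\dif t$ belongs to $V^\infty$, and $(1-T)u=v$.
\end{example}

\begin{example}
Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic surface. By Poincar\'e duality, $H^2(\Gamma;\ell^p(\Gamma))$ is the cokernel of the boundary map from $\ell^p$ $1$-chains to $\ell^p$ $0$-chains. For $1<p\le\infty$ this map is the adjoint of $d$ on $\ell^{p'}(\Gamma)$, which is bounded below because $\Gamma$ is not amenable. So the cokernel is zero, and $p=1$ cannot be omitted from Theorem \ref{B}.
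\end{example}

\begin{example}
Let $\Gamma=F_2\times F_2\times F_2$ and $1\le p<\infty$. Root the Cayley tree of $F_2$, orient its edges away from the root, and choose three children of every vertex. Let $P$ average a function over these children, and let $Q$ average a $1$-cochain over the corresponding edges. Then $Qd=P-1$ and $\|P\|\le3^{-1/p}$ on $\ell^p$. So $(P-1)^{-1}Q$ is a bounded left inverse of $d$.

It follows that the identity of the $\ell^p$-cochain complex of the tree is boundedly homotopic to a map which is zero in degree $0$. Apply this homotopy in each of the three coordinates. The identity of the $\ell^p$-cochain complex of the product of three trees is then homotopic to a map which is zero in degrees below $3$. Thus $H^2(\Gamma;\ell^p(\Gamma))=0$ for all finite $p$, and $p=\infty$ cannot be omitted either.
\end{example}

\end{document}
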